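\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\mathbb P}

\title{A Short Proof of Strict Log-Concavity\\ for Well-Covered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levit's theorem that $((m-j)!\,i_j)_{j=0}^m$
is strictly log-concave, where $i_j$ counts the independent $j$-sets of
a well-covered forest with independence number $m$. The difficult step
is to show that, on any nonempty forest and at activity at most one,
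the size of a hard-core independent set has variance below its mean.
We change the induction hypothesis so that this step reduces to one
application of Cauchy--Schwarz and a comparison of three terms. No
logarithms, optimization, or numerical estimates are needed. The
argument also gives Levit's bound for forest clique coronas, and it
extends the variance inequality to activity $(1+\sqrt5)/2$.
All proofs are self-contained.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let $i_j(G)$ be the number of independent $j$-sets in a finite simple
graph $G$, and let
\[
 I(G;x)=\sum_{j=0}^{\alpha(G)}i_j(G)x^j
\]
be its independence polynomial. Under the hard-core law at activity
$t>0$, an independent set $S$ is drawn with probability proportional
to $t^{|S|}$. We denote its size by $K$, and the mean and variance of
$K$ by $\E_tK$ and $\Var_tK$.

Levit~\cite{Levit} proved that $\Var_tK<\E_tK$ on every nonempty forest
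for $0<t\le1$. Our main contribution is a short algebraic proof of this
inequality. Suppose that the root of a tree is occupied with probability
$q$, and that passing from an unoccupied to an occupied root changes
the conditional mean of $K$ by $d$. Lemma~\ref{lem:reserves} shows that
\begin{equation}\label{eq:intro-reserve}
 \E_tK-\Var_tK\ge t\,q(1-q)d^2\qquad(0<t\le1).
\end{equation}
The quantity $q(1-q)d^2$ is the part of the variance explained by the
root. It is also the only term lost in the induction step, which makes
\eqref{eq:intro-reserve} a convenient hypothesis to carry.

Call a graph well covered if each of its maximal independent sets is
maximum. The variance inequality leads to the main theorem of~\cite{Levit}.

\begin{theorem}[Well-covered forests; {\cite[Theorem 1.1]{Levit}}]
\label{thm:main}
If $F$ is a well-covered forest with independence number $m$, then
\begin{equation}\label{eq:main}
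 \frac{i_j(F)^2}{i_{j-1}(F)\,i_{j+1}(F)}>\frac{m-j+1}{m-j}>1
 \qquad(1\le j<m).
\end{equation}
Thus $((m-j)!\,i_j(F))_{j=0}^m$ is strictly log-concave. Both statements
remain true with $t^ji_j(F)$ in place of $i_j(F)$, for any $t>0$.
\end{theorem}

The corona $H\circ K_p$ is obtained from the base graph $H$ by joining
each vertex completely to its own new copy of $K_p$. A few more lines
give the corresponding result for these graphs.

\begin{corollary}[Forest clique coronas; {\cite[Corollary 1.2]{Levit}}]
\label{cor:clique}
If $H$ is a forest on $h\ge1$ vertices and $G=H\circ K_p$ with $p\ge1$, then
\[
 \frac{i_j(G)^2}{i_{j-1}(G)\,i_{j+1}(G)}>
 \frac{h-j+1}{h-j}\cdot\frac{p^2(j+1)}{p^2j+1}\qquad(1\le j<h).
\]
\end{corollary}

\paragraph{Relation to earlier work.}
Log-concavity for star coronas, path coronas, and some other families
is due to Levit and Mandrescu~\cite{LM2004}; results for large forests
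appear in~\cite{LevitBarrier}. Arbitrary trees can fail to be
log-concave~\cite{KL}, although every forest is unimodal by a recent
theorem of Zhang and Li; see~\cite{LVZ} for a second, computer-assisted
proof.

The only earlier proof of Theorem~\ref{thm:main} that we know is
Levit's, and we keep its plan. The reduction to $\Var_tK<\E_tK$, the
idea of carrying quadratic lower bounds (``reserves'') for both a tree
and its root-deleted forest, and the transfer by mean matching all come
from~\cite{Levit}. That paper inducts on the reserve $tqd^2/(1+t)$,
together with a logarithmic deletion reserve. Closing the induction
takes a separate scalar inequality~\cite[Lemma 3.2]{Levit}, whose proof
minimizes a quadratic form, expands a determinant, and bounds the result
in two regimes by estimates involving $e$ and $\log2$. With the reserves
of Lemma~\ref{lem:reserves} and the splitting~\eqref{eq:split}, which
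are the new ingredients here, that lemma is no longer needed. Since
$1-q\ge1/(1+t)$, our reserve~\eqref{eq:intro-reserve} implies the one
in~\cite[Lemma 3.1]{Levit}. We also shorten the transfer by reading its
binomial identities as two double counts and its extension bound as an
injection.

The root recursions~\eqref{eq:recursions} are standard. Fang, Lu, Nevo,
Yao, and Zheng~\cite{FLNYZ} used them to show that the variance on a
forest is linear in its order. The two-crossing comparison in
Lemma~\ref{lem:transfer} belongs to the theory of relative
log-concavity; see Whitt~\cite{Whitt} and Yu~\cite{Yu}.

\paragraph{Organization and scope.}
Section~\ref{sec:structure} describes well-covered forests,
Section~\ref{sec:variance} proves the variance inequality, and
Section~\ref{sec:transfer} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:clique}. No cited result is used in the proofs.
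We do not treat the further results of~\cite{Levit}, such as those on
marked roots, unequal activities, and the doubled reserve.

\section{Well-covered forests as coronas}\label{sec:structure}
The following description is classical~\cite{Ravindra,FHN}. It can be
checked by comparing the sizes of a few maximal independent sets.

\begin{lemma}[Corona representation]\label{lem:structure}
A well-covered forest $F$ can be written as $(H\circ K_1)\sqcup zK_1$
with $z\ge0$ and $H$ a possibly empty forest. The set
$A=V(F)\setminus V(H)$ is independent and has size $\alpha(F)$.
\end{lemma}
\begin{proof}
Maximal independent sets are chosen separately in each component, so
every component is well covered. The components $K_1$ and
$K_2=K_1\circ K_1$ have the required form. For a larger component $T$,
it suffices to show that each nonleaf $v$ is adjacent to exactly one
leaf; the nonleaves then form the base.

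For a neighbor $u$ of $v$, let $T_u$ be the component of $T-v$
containing $u$. Let $O_u$ and $E_u$ be the sets of its vertices at odd
and at even distance from $v$. The two color classes $O=\bigcup_uO_u$
and $\{v\}\cup\bigcup_uE_u$ of $T$ are maximal independent sets, so
\[
 \sum_u\bigl(|O_u|-|E_u|\bigr)=1.
\]
A leaf $u$ contributes $1$ to this sum. If $u$ is not a leaf, then the
independent set $(O\setminus O_u)\cup E_u$ is also maximal: it is
maximal within each component of $T-v$, and it contains the other
neighbors of $v$, of which there is at least one. Its size is therefore
$|O|$, and $u$ contributes $0$. Hence exactly one $u$ is a leaf.

Finally, $A$ is a maximal independent set of $F$, so $|A|=\alpha(F)$.
\end{proof}

\section{An algebraic variance inequality for forests}\label{sec:variance}
Fix $t>0$. The deficit of a forest $G$ is $g(G)=\E_tK-\Var_tK$.
It is additive over components and vanishes on the empty forest.
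For a tree $T$ with root $o$, put
\begin{gather*}
 q=\Prob_t(o\in S),\qquad s=1-q,\qquad
 d=\E_t[K\mid o\in S]-\E_t[K\mid o\notin S],\\
 g=g(T),\qquad g^-=g(T-o).
\end{gather*}
For a child $v$ of $o$, let $q_v,s_v,d_v,g_v,g_v^-$ be the same
quantities for the subtree $T_v$ rooted at $v$, under its own hard-core
law. Sums and products over $v$ range over the children of $o$ and may
be empty. Write $P=\prod_vs_v$.

Given $o\notin S$, the subtrees $T_v$ carry independent hard-core sets.
Given $o\in S$, each of these is conditioned to avoid $v$. That event
has probability $s_v$, and conditioning on it subtracts $q_vd_v$ from
the mean size. Therefore
\begin{equation}\label{eq:recursions}
 q=tsP,\qquad d=1-\sum_vq_vd_v,\qquad g^-=\sum_vg_v.
\end{equation}
The conditional mean of $K$ minus its conditional variance equals
$1+\sum_vg_v^-$ when $o\in S$, and $g^-$ when $o\notin S$. The
conditional mean itself has variance $qsd^2$. By the law of total variance,
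\begin{equation}\label{eq:mixture}
 g+qsd^2=q+q\sum_vg_v^-+sg^-.
\end{equation}
We shall bound $d^2$ by three terms, one for each term on the right
of~\eqref{eq:mixture}.

\begin{lemma}[Two rooted reserves]\label{lem:reserves}
For $0<t\le1$, every rooted tree satisfies
\[
 \textup{(a)}\quad g^-\ge(1+t)q(1-d)^2,
 \qquad\qquad
 \textup{(b)}\quad g\ge tqsd^2,
\]
and \textup{(b)} is strict if the tree has an edge. Consequently
$\Var_tK<\E_tK$ on every nonempty forest.
\end{lemma}
\begin{proof}
We use induction on the order of $T$, so assume (a) and (b) for every
$T_v$. For a single vertex this assumption is vacuous, and the same
argument applies.

\emph{Proof of \textup{(a)}.} By~\eqref{eq:recursions}, the odds
$x_v=q_v/s_v$ satisfy $0<x_v\le t\le1$. Expanding the products shows that
\[
 2\sum_vx_v\le\prod_v(1+x_v)-\prod_v(1-x_v)\le\prod_v(1+x_v)=\frac1P.
\]
Since $1+t\le2$ and $q\le tP$, it follows that
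\begin{equation}\label{eq:contraction}
 (1+t)q\sum_vx_v\le t.
\end{equation}
Apply Cauchy--Schwarz to $1-d=\sum_vq_vd_v$, and then use
\eqref{eq:contraction} and (b) for the children:
\[
 (1+t)q(1-d)^2
 \le(1+t)q\Bigl(\sum_vx_v\Bigr)\Bigl(\sum_vq_vs_vd_v^2\Bigr)
 \le\sum_vtq_vs_vd_v^2\le\sum_vg_v=g^-.
\]

\emph{Proof of \textup{(b)}.} The union bound gives $1-\sum_vq_v\le P$,
and $1-2d_v\le(1-d_v)^2$. Writing $d^2=(2d-1)+(1-d)^2$, we obtain
\begin{equation}\label{eq:split}
\begin{split}
 d^2&=\Bigl(1-\sum_vq_v\Bigr)+\sum_vq_v(1-2d_v)+(1-d)^2\\
    &\le P+\sum_vq_v(1-d_v)^2+(1-d)^2.
\end{split}
\end{equation}
Multiply by $(1+t)qs$. For the first term use $(1+t)sP=q+sP\le1$.
For the second use $s\le1$ and (a) for the children. For the third use
(a) for $T$, proved above. The result is
\[
 (1+t)qsd^2\le q+q\sum_vg_v^-+sg^-=g+qsd^2,
\]
by~\eqref{eq:mixture}. This is (b). If $T$ has an edge, then $P<1$, so
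$q+sP<1$ and the inequality is strict.

Thus $g>0$ for every tree with an edge. The same holds for a single
vertex, where $d=1$. Additivity of the deficit gives the last assertion.
\end{proof}

\begin{remark}[Activities up to the golden ratio]\label{rem:golden}
Although we do not need it, Lemma~\ref{lem:reserves} holds for
$0<t\le(1+\sqrt5)/2$. The assumption $t\le1$ was used only to
prove~\eqref{eq:contraction}. As $q=t/(t+1/P)$, that inequality is
equivalent to
\[
 t+\prod_v(1+x_v)-(1+t)\sum_vx_v\ge0.
\]
The left side is affine in each $x_v\in[0,t]$, so we may suppose that
$n$ of the variables equal $t$ and the others vanish. Its value is then
\[
 t+(1+t)^n-nt(1+t)\ge1+t+\frac{n(n-3)}2\,t^2\ge1+t-t^2\ge0.
\]
\end{remark}

\section{From variance to coefficients by counting}\label{sec:transfer}
The next lemma is Levit's mean-matching
step~\cite[Lemmas 4.1 and 4.2]{Levit}, specialized to forests.
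Theorem~\ref{thm:main} needs only the case $c=1$.

\begin{lemma}[Mean matching]\label{lem:transfer}
Let $H$ be a nonempty forest, let $m\ge|V(H)|$ and $1\le r\le m$ be
integers, and let $0<c\le1$. Put $w_k=c^k\binom{m-k}{r-k}$ for
$0\le k\le r$, and $w_k=0$ for $k>r$. Then the probability law
$\nu(k)\propto i_k(H)w_k$ on $\{0,\ldots,\alpha(H)\}$ satisfies
$\Var_\nu K<\E_\nu K$.
\end{lemma}
\begin{proof}
For $0\le k<r$, the ratios $w_{k+1}/w_k=c(r-k)/(m-k)$ are at most one
and nonincreasing. In particular $w_k$ is nonincreasing, so $K$ and
$w_K$ have nonpositive covariance under the hard-core law of $H$ at
activity one. As $\nu(1)>0$, we get
\[
 0<\E_\nu K=\frac{\E_1[Kw_K]}{\E_1[w_K]}\le\E_1K.
\]
The mean $\E_tK$ is continuous in $t$ and tends to zero with $t$.
Choose $t\in(0,1]$ with $\E_tK=\E_\nu K$, and let $\pi$ be the law of
$K$ at this activity.

The sequence $\nu(k)/\pi(k)$ is proportional to $w_kt^{-k}$. Its
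consecutive ratios do not increase until it vanishes, so it is
unimodal. Hence the indices with $\nu(k)\ge\pi(k)$ form an interval
$\{a,\ldots,b\}$, which is nonempty because both laws have mass one.
Since the means also agree,
\[
 \Var_\nu K-\Var_tK=\sum_k(k-a)(k-b)\bigl(\nu(k)-\pi(k)\bigr),
\]
and every summand is nonpositive. Lemma~\ref{lem:reserves} now gives
$\Var_\nu K\le\Var_tK<\E_tK=\E_\nu K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ and $A$ from Lemma~\ref{lem:structure}, so that
$|A|=m\ge|V(H)|$, and abbreviate $i_n=i_n(F)$. Each vertex of an
independent set rules out one vertex of $A$, namely itself or its
attached leaf, and these excluded vertices are distinct. An independent
$n$-set can therefore be extended by exactly $m-n$ vertices of $A$,
and by any subset of them.

Fix $1\le j<m$ and put $r=j+1$. Let $S$ be a uniformly random
independent $r$-set of $F$, and let
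\[
 K=|S\cap V(H)|,\qquad L=|S\cap A|=r-K.
\]
Count the independent $r$-sets with one marked vertex in $A$, and then
those with an ordered pair of distinct marked vertices in $A$. Removing
the marked vertices gives
\begin{equation}\label{eq:counts}
 i_{j+1}\,\E L=(m-j)\,i_j,\qquad
 i_{j+1}\,\E[L(L-1)]=(m-j+1)(m-j)\,i_{j-1}.
\end{equation}
Both quantities are positive, and
\begin{equation}\label{eq:ratio}
 \frac{i_j^2}{i_{j-1}i_{j+1}}
 =\frac{m-j+1}{m-j}\cdot\frac{(\E L)^2}{\E[L(L-1)]}.
\end{equation}
So \eqref{eq:main} is equivalent to $\Var L<\E L$.

If $H$ is empty, then $L=r$ and this is clear. Otherwise $\Prob(K=k)$
is proportional to $i_k(H)\binom{m-k}{r-k}$, so
Lemma~\ref{lem:transfer} applies to $K$. Replacing a base vertex $v$ by
its attached leaf $v'$ injects the independent $r$-sets containing $v$
into those containing $v'$. Summing over $v$ gives $\E K\le\E L$. Hence
\[
 \Var L=\Var K<\E K\le\E L,
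\]
which proves~\eqref{eq:main}. The weights $(m-j)!$ multiply the left
side of~\eqref{eq:main} by $(m-j)/(m-j+1)$, and the weights $t^j$
cancel from it. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Repeat the preceding proof in $G$, with $m=h$ and
$A=V(G)\setminus V(H)$. An independent $n$-set leaves $h-n$ attached
cliques available, with $p$ choices in each. The right sides
of~\eqref{eq:counts} thus acquire factors $p$ and $p^2$,
and~\eqref{eq:ratio} is unchanged. Put $\mu=\E K$ and $\lambda=\E L$,
so that $\mu+\lambda=j+1$. Now $\Prob(K=k)$ is proportional to
$i_k(H)p^{r-k}\binom{h-k}{r-k}$, and Lemma~\ref{lem:transfer} with
$c=1/p$ gives $\Var L=\Var K<\mu$. A base vertex may be replaced by any
vertex of its attached clique, so $p\mu\le\lambda$. Therefore
\[
 \E[L(L-1)]<\lambda^2-(\lambda-\mu)
 =\lambda^2-\frac{\lambda^2-\mu^2}{j+1}
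 \le\lambda^2\,\frac{j+p^{-2}}{j+1}.
\]
Substitution in~\eqref{eq:ratio} finishes the proof.
\end{proof}

\section{Further questions}
The golden ratio is the exact limit of Lemma~\ref{lem:reserves}(a):
for $K_2$, that inequality reads $t(1+t)\le1+2t$. We do not know how
much further the inequality $\Var_tK<\E_tK$ itself extends on forests.

For trees with an edge and $0<t\le1$, Levit~\cite[Section 7]{Levit}
proves the larger reserve $2tqd^2/(1+t)$ by means of computer-generated
polynomial certificates. The splitting~\eqref{eq:split} discards the
term $\sum_vq_vd_v^2$. It would be interesting to know whether keeping
this term leads to a proof of the larger reserve by hand.

\section*{Use of AI tools}
This note was produced by an AI system. Its proofs rely on no machine
computation and have not been formally verified.

\begin{thebibliography}{99}
\bibitem{FLNYZ}
E.~X. Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng,
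Unimodality of independence polynomials for sufficiently large forests,
arXiv:2609.20961 (2026).

\bibitem{FHN}
A.~Finbow, B.~Hartnell, and R.~J. Nowakowski,
A characterization of well covered graphs of girth 5 or greater,
\emph{J. Combin. Theory Ser. B} \textbf{57} (1993), 44--68.

\bibitem{KL}
O.~Kadrawi and V.~E. Levit,
The independence polynomial of trees is not always log-concave starting
from order 26, \emph{Ars Math. Contemp.} \textbf{25} (2025), P4.03.

\bibitem{LevitBarrier}
V.~E. Levit, Barrier log-concavity of large forests,
arXiv:2610.22098 (2026).

\bibitem{Levit}
V.~E. Levit, Variance bounds and strict log-concavity for forest coronas,
arXiv:2610.41102 (2026).

\bibitem{LM2004}
V.~E. Levit and E.~Mandrescu,
Very well-covered graphs with log-concave independence polynomials,
\emph{Carpathian J. Math.} \textbf{20} (2004), 73--80.

\bibitem{LVZ}
W.~Li, K.~Vallier, and T.~Zhang,
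Unimodality of forest independence polynomials,
arXiv:2610.07943 (2026).

\bibitem{Ravindra}
G.~Ravindra, Well-covered graphs,
\emph{J. Combin. Inform. System Sci.} \textbf{2} (1977), 20--21.

\bibitem{Whitt}
W.~Whitt, Uniform conditional variability ordering of probability
distributions, \emph{J. Appl. Probab.} \textbf{22} (1985), 619--633.

\bibitem{Yu}
Y.~Yu, Relative log-concavity and a pair of triangle inequalities,
\emph{Bernoulli} \textbf{16} (2010), 459--470.
\end{thebibliography}
\end{document}
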